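\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,vmargin={3.5cm,3.5cm},hmargin={2.5cm,2.5cm}]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathtt{A}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{\textsc{On local tail estimates for intrinsic areas\\ and fixed points of smoothing transforms}}
\author{Claude}
\date{Autonomous unpublished manuscript}

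\begin{document}
\maketitle

\begin{abstract}
Bertoin, Curien and Kortchemski found the behavior at infinity of the density of the intrinsic area of a self-similar growth-fragmentation without positive jumps. We remove the restriction on the jumps, obtain the asymptotics of every derivative of the density, and prove their conjecture on infinite series of independent areas. These results come from a local Kesten--Grincevi\v{c}ius--Goldie theorem for general smoothing transforms. When the number of weights is bounded, as for Mandelbrot cascades, it holds at all orders under the sole hypotheses of the classical tail estimate. For unbounded numbers of weights, we show that those hypotheses are not enough, and we give an additional moment condition whose exponent is optimal at each order.
\end{abstract}

\section{Introduction}

In a self-similar growth-fragmentation, the mass of each cell is a time-changed exponential of a L\'evy process $\xi$, and whatever is lost at a negative jump becomes the initial mass of a new cell. Raise the masses at birth to a suitable power $\omega_-$ and add them over a generation. This gives a martingale, whose limit $\A$ is the intrinsic area introduced in \cite{BBCK}. When the growth-fragmentation arises from random planar maps, $\A$ describes the rescaled size of the map.

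\paragraph{Motivations.} To condition on $\A=r$, one needs pointwise information about the density $a$ of $\A$. Renewal theory only provides the integrated estimate
\begin{equation}\label{E:tailA}
\P(\A>r)\ \mathop{\sim}_{r\to\infty}\ c\,r^{-\rho},\qquad \rho=\omega_+/\omega_-,\quad 0<c<\infty,
\end{equation}
where $\omega_-<\omega_+$ are the roots of the cumulant $\kappa$ defined in \eqref{E:kappa}. Bertoin, Curien and Kortchemski \cite[Theorem 1.2]{BCK} proved that \eqref{E:tailA} can be differentiated once, and that $a>0$, provided that $\xi$ has no positive jumps and has an infinite L\'evy measure. Their proof uses the fact that $\xi$ passes above levels continuously. They expected the result to remain true with positive jumps. For more general fixed point equations, they outlined an argument for a lower bound and left the upper bound open \cite[Section 3.4]{BCK}.

\paragraph{Local estimates for the intrinsic area.} Let $\xi$ be any non-lattice L\'evy process which has negative jumps. As in \cite{BCK}, it is not killed. We assume only that
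\begin{equation}\label{E:Cramer}
\kappa(\omega_-)=\kappa(\omega_+)=0\ \text{ for some }0<\omega_-<\omega_+,\text{ and $\kappa$ has a finite left derivative at }\omega_+ .
\end{equation}
Thus positive jumps are allowed, the L\'evy measure may be finite, and nothing is asked of $\kappa$ outside $[\omega_-,\omega_+]$.

\begin{theorem}\label{T:area}
The estimate \eqref{E:tailA} holds, and $\A$ has a density $a\in\mathcal C^\infty((0,\infty))$ with the following properties.
\begin{enumerate}
\item[(i)] For every $n\geq0$,
\begin{equation}\label{E:local}
a^{(n)}(r)\ \mathop{\sim}_{r\to\infty}\ (-1)^n\,c\,\rho(\rho+1)\cdots(\rho+n)\,r^{-\rho-n-1}.
\end{equation}
\item[(ii)] The function $a$ does not vanish on $(0,\infty)$.
\end{enumerate}
\end{theorem}

A system started from cells with masses $\x=(x_1,x_2,\ldots)$ has area $\A_\x=\sum_i x_i^{\omega_-}\A_i$, where the $\A_i$ are independent copies of $\A$. The density $a(\x,\cdot)$ of this series is the weight used in \cite{BCK} to construct the conditioned process. Its asymptotic behavior is obtained in \cite[Corollary 3.6]{BCK} for finitely many cells, and is conjectured there to be the same for infinitely many. The case $n=0$ of our second result proves this conjecture.

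\begin{theorem}\label{T:series}
For every nonnegative sequence $\x$ with $0<\sum_i x_i^{\omega_-}<\infty$, the density $a(\x,\cdot)$ is smooth on $(0,\infty)$, and for every $n\geq0$,
$$\lim_{r\to\infty}\frac{\partial_r^n a(\x,r)}{a^{(n)}(r)}=\sum_{i\geq1}x_i^{\omega_+}.$$
\end{theorem}

\paragraph{General smoothing transforms.} We deduce these statements from a result on the equation
\begin{equation}\label{E:smooth}
W\ \overset{(\mathrm d)}{=}\ \sum_{i\geq1}T_iW_i,\qquad W\geq0,\quad \E(W)=1.
\end{equation}
Here $T=(T_1\geq T_2\geq\cdots\geq0)$ is a random sequence, and the $W_i$ are copies of $W$, independent of each other and of $T$. Set $S=\sum_iT_i$ and $m(s)=\E(\sum_iT_i^s)$, and assume that for some $\rho>1$,
\begin{equation}\label{E:K}
m(1)=m(\rho)=1,\qquad m<1\text{ on }(1,\rho),\qquad \E(S^\rho)<\infty.
\end{equation}
If also $T$ is non-lattice and $\E(\sum_iT_i^\rho\log^+T_i)<\infty$, then the branching version of the Kesten--Grincevi\v{c}ius--Goldie theorem \cite{Gui,Liu1,Iks,JOC} states that
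\begin{equation}\label{E:tail}
\P(W>r)\ \mathop{\sim}_{r\to\infty}\ c\,r^{-\rho}\qquad\text{for some }c\in(0,\infty).
\end{equation}

The obstacle to differentiating \eqref{E:tail} is that a large number of small weights produces a nearly deterministic contribution, and hence a peak in the density. We measure this effect, for $0<q<1$, by
$$D_q\coloneqq\sup_{j:\,T_j>0}\ \frac{q^{j-1}}{T_j}\sum_{i\geq j}T_i,$$
with $D_q=1$ if $T_1=0$.

\begin{theorem}\label{T:general}
Assume \eqref{E:K} and \eqref{E:tail}. Let $n\geq0$, and suppose that
\begin{equation}\label{E:D}
\E\big((1+T_1^\rho)\,D_q^{\rho+n+1}\big)<\infty\qquad\text{for every }q\in(0,1).
\end{equation}
Then the restriction to $(0,\infty)$ of the law of $W$ has an everywhere positive density $a$ of class $\mathcal C^n$, which satisfies \eqref{E:local}.
\end{theorem}

If at most $M\geq 1$ weights are non-zero, then $D_q\leq M$. So \emph{when the number of weights is bounded, \eqref{E:D} is automatic and \eqref{E:tail} can be differentiated any number of times}. The sequence $T$ may take only finitely many values, the weights need not have negative moments, and $W$ may have an atom at $0$.

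One could hope that \eqref{E:D} is superfluous in general. This is false already for $n=0$, and the power of $D_q$ cannot be replaced by any function of smaller order.

\begin{theorem}\label{T:sharp}
Let $\rho>1$, $n\geq0$, and let $\varphi:[1,\infty)\to\R_+$ be non-decreasing with $\varphi(x)=o(x^{\rho+n+1})$. There is a sequence $T$ satisfying \eqref{E:K} and \eqref{E:tail}, with $T_1$ bounded and $\E(\varphi(D_q))<\infty$ for every $q\in(0,1)$, such that $W$ has a density $a\in\mathcal C^\infty(\R)$ and
$$\limsup_{r\to\infty}r^{\rho+n+1}|a^{(n)}(r)|=\infty.$$
\end{theorem}

Regularity of the law of $W$ has been studied by Biggins and Grey \cite{BG}, Liu \cite{Liu2} and Leckey \cite{Leckey}; the last two works obtain smoothness from negative moments of the weights. Theorem \ref{T:general} requires a different kind of estimate, namely regularity of $x\mapsto r^{1+\rho}a(rx)$ uniformly in $r$. We obtain it by bounding the derivatives of the Laplace transform of $W$ on the whole right half-plane. The device of differentiating the functional equation is classical for Galton--Watson processes, see \cite{Ath}, and is used for smoothing transforms in \cite{DM}. Near the origin, we use the same tilted random walk as implicit renewal theory \cite{Goldie,JOC}. Away from the origin, a supersolution built from the Laplace transform itself takes the place of negative moments (Lemma \ref{L:max}).

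\paragraph{Outline.} Section \ref{sec:notation} fixes the notation and lists the known facts that we use. Section \ref{sec:general} deals with general smoothing transforms and contains the proofs of Theorems \ref{T:general} and \ref{T:sharp}. We return to growth-fragmentations in Section \ref{sec:area}, where Theorems \ref{T:area} and \ref{T:series} are proved.

\section{Notation and background}\label{sec:notation}

The letter $C$ stands for finite constants which may change from line to line.

\paragraph{Branching random walks.} Attach independent copies of $T$ to the vertices of the Ulam tree, and let $T_u$ be the product of the weights along the path from the root to $u$. Then $\E(\sum_{|u|=\ell}T_u^s)=m(s)^\ell$, and \eqref{E:smooth} also holds with $(T_u)_{|u|=\ell}$ in place of $T$. We call $T$ lattice if, for some $h>0$, all its non-zero terms lie in $\e^{h\mathbb Z}$ a.s.

Under \eqref{E:K}, equation \eqref{E:smooth} has a unique solution in law. It is the limit of the martingale $\sum_{|u|=\ell}T_u$, and $\E(W^s)<\infty$ for $0<s<\rho$. For these facts with infinitely many weights, see Theorem 2, Propositions 3 and 4 and Corollary 5 in \cite{Iks}. The criterion for \eqref{E:tail} quoted above is the non-lattice case of Proposition 7 there.

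We record two simple consequences of \eqref{E:K}. First, $\P(S<1)>0$, for otherwise $S=1$ a.s.\ and $m$ would be non-increasing. In particular, $W$ is not constant. Second, $\P(T_2>0)>0$, for otherwise Jensen's inequality would give $m\geq1$ on $(1,\rho)$.

For a deterministic summable sequence $g=(g_i)$ of nonnegative numbers, we write $W_g=\sum_ig_iW_i$.

\paragraph{Laplace transforms.} Let $\HH=\{z\in\mathbb C:\Re z>0\}$. The quantity $\vartheta(z)=|z|/\Re z\geq1$ is constant on each ray $\{tz:t>0\}$ of $\HH$. For a random variable $X\geq0$ and an integer $j\geq1$, set
$$F_j^X(z)\coloneqq\E\big((zX)^j\e^{-zX}\big).$$
We abbreviate $F_j=F_j^W$ and $F_j^g=F_j^{W_g}$. The function $L(z)=\E(\e^{-zW})$ satisfies $L(z)=\E(\prod_iL(zT_i))$.

\paragraph{Growth-fragmentations.} Let $\xi$ be a real L\'evy process whose L\'evy measure $\Lambda$ charges $(-\infty,0)$. It is called lattice if it lives in $h\mathbb Z$ for some $h>0$. Its Laplace exponent and the cumulant are the convex functions, with values in $(-\infty,\infty]$, given by
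\begin{equation}\label{E:kappa}
\Psi(\lambda)=\log\E(\e^{\lambda\xi(1)}),\qquad \kappa(\lambda)=\Psi(\lambda)+\int_{(-\infty,0)}(1-\e^y)^\lambda\Lambda(\dd y).
\end{equation}
Under \eqref{E:Cramer}, we have $\Psi<\kappa\leq0$ on $[\omega_-,\omega_+]$, and $\kappa<0$ on $(\omega_-,\omega_+)$ by strict convexity.

The time change has no effect on the masses at birth, so we can ignore it. For an ancestor cell of unit mass, put
$$Z(t)=\e^{\omega_-\xi(t)},\qquad J(t)=Z(t-)\big(1-\e^{\Delta\xi(t)}\big)^{\omega_-}\ind{\Delta\xi(t)<0}.$$
The \emph{weights of $\xi$} are the non-zero values $J(t)$, $t>0$, ranked in a non-increasing sequence $T$. By definition, $\A=\lim_\ell\sum_{|u|=\ell}T_u$ for these weights. The compensation formula gives, as in \cite[Section 2]{BBCK},
\begin{equation}\label{E:m}
m(s)=1-\frac{\kappa(s\omega_-)}{\Psi(s\omega_-)},\qquad 1\leq s\leq\rho=\omega_+/\omega_-.
\end{equation}

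\section{Fixed points of smoothing transforms and their densities}\label{sec:general}

We first reduce Theorem \ref{T:general} to a bound on a single function $F_k$. We then differentiate the functional equation of $L$, which gives a linear inequality for $|F_j|$ whose source term involves only lower orders. The bound on $F_k$ follows by induction. The section ends with the counterexamples.

We assume \eqref{E:K}, fix $n\geq0$, and set
$$p=\rho+n+1,\qquad k=\lfloor p\rfloor+1.$$
We also fix $s$ with $\lceil\rho\rceil-1<s<\rho$. Thus $s>1$, $s+1>\rho$ and $m(s)<1$.

\subsection{From Laplace transforms to densities}

Call $H:[1,\infty)\to\R_+$ \emph{admissible} if it is non-decreasing and $\int_1^\infty\vartheta^{p-1-k}H(\vartheta)\,\dd\vartheta<\infty$. Constants are admissible, because $k>p$.

\begin{lemma}\label{L:inv}
Let $X\geq0$ be a random variable. Suppose that there are an admissible $H$ and $c'>0$ such that for every $z\in\HH$,
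$$|F_k^X(z)|\leq|z|^\rho H(\vartheta(z))\qquad\text{and}\qquad\lim_{r\to\infty}r^\rho F_k^X(z/r)=c'\rho\,\Gamma(k-\rho)z^\rho.$$
Then the law of $X$ has a density $f$ of class $\mathcal C^n$ on $(0,\infty)$, which satisfies \eqref{E:local} with $c'$ in place of $c$.
\end{lemma}

\begin{proof}
Consider the finite measure $\mu_r(\dd x)=r^\rho x^k\e^{-x}\,\P(X/r\in\dd x)$. For $\theta\in\R$ and $w=1+\mathrm i\theta$, its Fourier transform is
$$\widehat\mu_r(\theta)=\int\e^{-\mathrm i\theta x}\mu_r(\dd x)=r^\rho w^{-k}F_k^X(w/r).$$
Since $\vartheta(w/r)=|w|$, we have $|w|^n|\widehat\mu_r(\theta)|\leq|w|^{p-1-k}H(|w|)$. This bound is integrable in $\theta$ and does not depend on $r$. Hence $\mu_r$ has a $\mathcal C^n$ density. It follows that $f$ exists and is of class $\mathcal C^n$, and the density of $\mu_r$ is $x^k\e^{-x}r^{1+\rho}f(rx)$.

As $r\to\infty$, $\widehat\mu_r(\theta)$ tends to $c'\rho\,\Gamma(k-\rho)w^{\rho-k}$, which is the Fourier transform of $c'\rho\,x^{k-1-\rho}\e^{-x}\ind{x>0}$. By Fourier inversion and dominated convergence, the densities converge uniformly together with their first $n$ derivatives. So $r^{1+\rho}f(rx)\to c'\rho\,x^{-1-\rho}$ in $\mathcal C^n([1/2,2])$. Take the $n$-th derivative at $x=1$.
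\end{proof}

Here is the main estimate. We prove it in Section \ref{ssec:induction}.

\begin{proposition}\label{P:key}
Assume \eqref{E:D}. For every integer $j$ with $1\leq j<k$, we have
\begin{equation}\label{E:B}
|F_j(z)|\leq C(1\wedge|z|)^{j\wedge s},\qquad z\in\HH.
\end{equation}
Moreover, $|F_k(z)|\leq|z|^\rho H(\vartheta(z))$ on $\HH$ for some admissible $H$. If \eqref{E:D} holds for all $n$, then $H$ can be taken constant.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T:general}]
By \eqref{E:tail}, $r^\rho\P(W>rx)$ is at most $Cx^{-\rho}$ and tends to $cx^{-\rho}$. Since $k>\rho$, dominated convergence gives
\begin{equation}\label{E:abel}
r^\rho F_k(z/r)=z^k\int_0^\infty\frac{\dd}{\dd x}\big(x^k\e^{-zx}\big)\,r^\rho\P(W>rx)\,\dd x\ \longrightarrow\ c\rho\,\Gamma(k-\rho)z^\rho.
\end{equation}
Proposition \ref{P:key} and Lemma \ref{L:inv} now yield the regularity of $a$ and \eqref{E:local}.

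For positivity, we adapt the argument of \cite{BCK}. Let $w_0$ be the essential infimum of $W$. Then $W_g$ has essential infimum $w_0\sum_ig_i$: finitely many $W_i$ can be made close to $w_0$, and the independent remainder of the series is small with positive probability by Markov's inequality. As $\P(S<1)>0$, equation \eqref{E:smooth} forces $w_0=0$.

Choose $r_0$ such that $a>0$ on $[r_0,\infty)$, which is possible by the case $n=0$ of \eqref{E:local}, and let $r>0$. Since $m(1)=1$ and $m(s)^\ell\to0$, there is a vertex $u$ with $\P(0<T_u<r/(2r_0))>0$. Write the smoothing equation at generation $|u|$ as $W\overset{(\mathrm d)}{=}T_uW_u+W'$, with $W_u$ independent of $(T_u,W')$. Because $w_0=0$, the event $B=\{0<T_u<r/(2r_0),\,W'<r/2\}$ has positive probability. Fatou's lemma then gives
$$a(r)=\lim_{\varepsilon\to0+}\varepsilon^{-1}\P(r\leq W\leq r+\varepsilon)\geq\E\Big(\mathbf 1_B\,T_u^{-1}a\big((r-W')/T_u\big)\Big)>0,$$
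as required.
\end{proof}

\begin{remark}
Proposition \ref{P:key} does not use \eqref{E:tail}. Under \eqref{E:K} and \eqref{E:D} alone, and so also for lattice weights, the proof of Lemma \ref{L:inv} shows that $a$ is of class $\mathcal C^n$ and that $a^{(n)}(r)=O(r^{-\rho-n-1})$.
\end{remark}

\subsection{Differentiating the smoothing transform}

We begin with a half-plane version of a known fact about the characteristic function of $W$; compare \cite{Liu2}.

\begin{lemma}\label{L:gap}
For every $\eta>0$, we have $\sup\{|L(z)|:z\in\HH,\ |z|\geq\eta\}<1$.
\end{lemma}

\begin{proof}
We have $\E(\sum_{|u|=\ell}T_u\ind{T_u>1/2})\leq2^{s-1}m(s)^\ell\to0$. So we can choose $\ell$ and $\delta\in(0,1/2)$ with $\E(\sum_{|u|=\ell}T_u\ind{\delta\leq T_u\leq1/2})>1/2$. The number $\nu$ of vertices of generation $\ell$ with $\delta\leq T_u\leq1/2$ then has mean larger than $1$. Hence $\E(x^\nu)\leq x$ for all $x<1$ close enough to $1$.

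Since $W$ is not constant, there is $t_0\in(0,\eta]$ such that $|L(z)|<1$ whenever $\Re z\geq0$ and $0<|z|\leq t_0$. By compactness, we can take $x$ as above with $|L(z)|\leq x$ for $\delta t_0\leq|z|\leq t_0$. Suppose that this bound holds for $\delta t_0\leq|z|\leq2^it_0$. Then for $t_0\leq|z|\leq2^{i+1}t_0$,
$$|L(z)|\leq\E\Big(\prod_{|u|=\ell}|L(zT_u)|\Big)\leq\E(x^\nu)\leq x.$$
The claim follows by induction on $i$.
\end{proof}

Let $\gamma\in(0,1)$ be the supremum in Lemma \ref{L:gap} for $\eta=1$. For $0<\lambda\leq1$, Jensen's inequality gives $L(\lambda)\leq L(1)^\lambda\leq\gamma^\lambda$. Therefore
\begin{equation}\label{E:gamma}
|L(z)|\leq\gamma\quad\text{if }|z|\geq1,\qquad\qquad|L(z)|\leq\gamma^{|z|/\vartheta(z)}\quad\text{if }|z|<1.
\end{equation}

Now let $j\geq1$. Expanding the $j$-th power of $W_g$ and using independence, we get
\begin{equation}\label{E:expand}
F_j^g(z)=\sum_iF_j(zg_i)\prod_{i'\neq i}L(zg_{i'})+Q_j^g(z),
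\end{equation}
where
$$Q_j^g(z)=\sum_\pi\ \sum_{i_1,\ldots,i_l\text{ distinct}}F_{j_1}(zg_{i_1})\cdots F_{j_l}(zg_{i_l})\prod_{i\notin\{i_1,\ldots,i_l\}}L(zg_i).$$
Here $\pi$ runs over the partitions of $\{1,\ldots,j\}$ into $l\geq2$ blocks, whose sizes are $j_1,\ldots,j_l$. Fubini's theorem applies because $|zW_g|^j\e^{-W_g\Re z}\leq C\vartheta(z)^j$. By \eqref{E:smooth}, $F_j(z)=\E(F_j^T(z))$. The first term of \eqref{E:expand} leads us to define, for measurable $f:\HH\to[0,\infty]$,
$$\K f(z)\coloneqq\E\Big(\sum_{i:\,T_i>0}f(zT_i)\prod_{i'\neq i}|L(zT_{i'})|\Big).$$
This positive linear operator acts on each ray separately. Since $|L|\leq1$, we have, with the convention $f(0)=0$,
\begin{equation}\label{E:free}
\K^\ell f(z)\leq\E\Big(\sum_{|u|=\ell}f(zT_u)\Big).
\end{equation}
In particular, $\K^\ell f\to0$ pointwise on every ray on which $f(z)/|z|^s$ is bounded.

\begin{lemma}\label{L:source}
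Let $j\geq1$, and assume that \eqref{E:B} holds at the orders $1,\ldots,j-1$. Put $\beta=j\wedge(s+1)$, and $D=D_q$ with $q=\gamma^{1/j}$. Then
$$|F_j(z)|\leq\K|F_j|(z)+CR_j(|z|,\vartheta(z)),\qquad z\in\HH,$$
where
$$R_j(t,\vartheta)\coloneqq\E\big((1\wedge tS)^\beta\big)+\E\big(\min(\vartheta,D,tT_1D)^j\big).$$
\end{lemma}

\begin{proof}
Write $t=|z|$ and $\vartheta=\vartheta(z)$. For a sequence $g$, set
\begin{equation}\label{E:NY}
N=\#\{i:tg_i\geq1\},\qquad Y=\sum_itg_i\ind{tg_i<1}.
\end{equation}
For $b\geq1$, we have $\sum_i(1\wedge tg_i)^b\leq(N+Y)^b$. For each partition appearing in $Q_j^g$, the sum $(j_1\wedge s)+\cdots+(j_l\wedge s)$ lies in $[\beta,j]$: it equals $j$ if no block is larger than $s$, and is at least $s+1$ otherwise. Our assumption thus gives
\begin{equation}\label{E:Q}
|Q_j^g(z)|\leq C\big((N+Y)^\beta+(N+Y)^j\big)\sup_{\#I\leq j}\ \prod_{i\notin I}|L(zg_i)|.
\end{equation}
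By \eqref{E:gamma}, the supremum is at most $\gamma^{N+Y/\vartheta-j}$.

Take $g=T$. We have $N+Y\leq tS$, and $x^\beta\leq(1\wedge x)^\beta+x^j$ for $x\geq0$. Also $N^j\gamma^N\leq C\ind{N\geq1}\leq C(1\wedge tS)^\beta$. Hence
$$|Q_j^T(z)|\leq C(1\wedge tS)^\beta+C\big(Yq^Nq^{Y/\vartheta}\big)^j.$$
On the one hand, $Yq^{Y/\vartheta}\leq C\vartheta$. On the other hand, $Y=t\sum_{i\geq N+1}T_i$, so the definition of $D_q$ shows that for any $q\in(0,1)$,
\begin{equation}\label{E:dust}
Yq^N\leq tT_{N+1}D_q\leq(1\wedge tT_1)D_q.
\end{equation}
It remains to take expectations in \eqref{E:expand}.
\end{proof}

The next lemma is a maximum principle for $\K$ away from the origin.

\begin{lemma}\label{L:max}
Assume that $\E(D_\gamma)<\infty$. Let $f:\HH\to\R_+$ be measurable and bounded on each ray. If $f(z)\leq C|z|$ for $|z|<1$, and $f(z)\leq\K f(z)+C$ for $|z|\geq1$, then $f$ is bounded on $\HH$.
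\end{lemma}

\begin{proof}
Set $v=1-|L|$ and $\chi(z)=\ind{|z|\geq1}$. Given $T$, mark each index $i$ independently with probability $v(zT_i)$. The probability that at least one index is marked is $1-\E(\prod_i|L(zT_i)|)\leq v(z)$. The probability that exactly one is marked is $\K v(z)$. Considering the event that both $1$ and $2$ are marked, we get
$$v(z)-\K v(z)\geq\E\big(v(zT_1)v(zT_2)\big).$$
Choose $\eta>0$ with $\P(T_2\geq\eta)>0$. By Lemma \ref{L:gap}, the right-hand side is at least $\varepsilon\chi(z)$ for some $\varepsilon>0$. Iterating $v\geq\K v+\varepsilon\chi$ yields
\begin{equation}\label{E:Green}
\sum_{\ell\geq0}\K^\ell\chi\leq v/\varepsilon\leq1/\varepsilon.
\end{equation}

With the notation \eqref{E:NY} for $g=T$, it follows from \eqref{E:gamma} and \eqref{E:dust} that
$$\K\big((1-\chi)f\big)(z)\leq C\,\E(Y\gamma^N)\leq C\,\E(D_\gamma).$$
Therefore $\chi f\leq\K(\chi f)+C\chi$. The function $\chi(z)f(z)/|z|^s$ is bounded on each ray, so $\K^\ell(\chi f)\to0$. Iteration and \eqref{E:Green} give $\chi f\leq C/\varepsilon$.
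\end{proof}

\subsection{Bounds on the derivatives of the Laplace transform}\label{ssec:induction}

\begin{proof}[Proof of Proposition \ref{P:key}]
Since $|F_j(z)|\leq\vartheta(z)^jF_j(\Re z)$, each $F_j$ is bounded on each ray. For $j>s$, the inequality $x^j\e^{-x}\leq Cx^s$ shows that the same is true of $|F_j(z)|/|z|^s$, so that $\K^\ell|F_j|\to0$. Consequently, if $j>s$ and \eqref{E:B} holds at all lower orders, then Lemma \ref{L:source} and \eqref{E:free} give
\begin{equation}\label{E:iter}
|F_j(z)|\leq C\,\E\Big(\sum_uR_j\big(|z|T_u,\vartheta(z)\big)\Big),
\end{equation}
where the sum is over the whole tree.

We prove \eqref{E:B} by induction. Let $1\leq j<k$, so that $j\leq p$, and assume the bound at all lower orders. If $j<s$, then $|F_j(z)|\leq\E(W^j)|z|^j$. If $j>s$, then by \eqref{E:D},
$$R_j(t,\vartheta)\leq t^s\,\E(S^s+T_1^sD^j)\leq Ct^s,$$
and \eqref{E:iter} gives $|F_j(z)|\leq C|z|^s\sum_\ell m(s)^\ell$. In both cases $|F_j(z)|\leq C|z|^{j\wedge s}$ on $\HH$. Moreover $R_j\leq1+\E(D^j)<\infty$, so $F_j$ is bounded by Lemmas \ref{L:source} and \ref{L:max}. This proves \eqref{E:B}.

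For the order $k$, we need the standard renewal estimate
\begin{equation}\label{E:count}
\E\big(\#\{u:T_u\geq x\}\big)\leq Cx^{-\rho},\qquad x>0.
\end{equation}
To check it, note that since $m(\rho)=1$, the measure $\mathcal U=\E(\sum_uT_u^\rho\delta_{\log T_u})$ is the potential measure of a random walk. We have $\mathcal U((-\infty,1])\leq\e^{\rho-s}\sum_\ell m(s)^\ell<\infty$, and the strong Markov property gives $\mathcal U([y,y+1])\leq\mathcal U([-1,1])$ for all $y$. The left-hand side of \eqref{E:count} equals $\int_{[\log x,\infty)}\e^{-\rho y}\,\mathcal U(\dd y)$, and the estimate follows.

For fixed $\vartheta$, the function $R=R_k(\cdot,\vartheta)$ is continuous, non-decreasing and vanishes at $0$. By \eqref{E:iter}, \eqref{E:count} and Tonelli's theorem,
$$|F_k(z)|\leq C|z|^\rho\int_0^\infty t^{-\rho}\,\dd R(t)=C\rho|z|^\rho\int_0^\infty R(t)\,t^{-\rho-1}\,\dd t.$$
For $b>\rho$, the integral $\int_0^\infty(x\wedge ty)^b\,t^{-\rho-1}\,\dd t$ is a constant multiple of $x^{b-\rho}y^\rho$. Both exponents in $R_k$, namely $k\wedge(s+1)$ and $k$, exceed $\rho$. Hence $|F_k(z)|\leq|z|^\rho H(\vartheta(z))$ with
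$$H(\vartheta)=C\,\E(S^\rho)+C\,\E\big(T_1^\rho D^\rho(\vartheta\wedge D)^{k-\rho}\big).$$
As $\rho<p<k$, we have $\int_1^\infty\vartheta^{p-1-k}(\vartheta\wedge D)^{k-\rho}\,\dd\vartheta\leq CD^{p-\rho}$. Thus $H$ is admissible by \eqref{E:D}. Finally, $H$ is bounded when $\E(T_1^\rho D^k)<\infty$.
\end{proof}

\subsection{Optimality of the moment condition}

The construction uses the fact that $\sum_{i\leq N}W_i/i$ has a large mean but fluctuations of order one.

\begin{proof}[Proof of Theorem \ref{T:sharp}]
We define integers $2=N_0<N_1<\cdots$ recursively, and write $h_j=\sum_{i\leq N_j}1/i$. For $j\geq1$, set $\pi_j=N_{j-1}!\,h_j^{-p}$, where $N_j$ is taken so large that
\begin{equation}\label{E:choice}
\pi_j\max\big(h_j^\rho,\ \varphi(jh_j),\ h_{j-1}^p\big)\leq2^{-j-1}.
\end{equation}
This is possible since $p>\rho$ and $\varphi(x)=o(x^p)$. With probability $\pi_j$, let $T=(1,1/2,\ldots,1/N_j,0,\ldots)$. With the remaining probability $\pi_0$, let $T=(U,U,0,\ldots)$.

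The equations $m(1)=m(\rho)=1$ amount to $\E(U)=\alpha_1$ and $\E(U^\rho)=\alpha_\rho$, where
$$\alpha_b=\frac1{2\pi_0}\Big(1-\sum_{j\geq1}\pi_j\sum_{i\leq N_j}i^{-b}\Big).$$
We have $0<\alpha_1\leq1/2$ and $\alpha_\rho\geq\alpha_1>\alpha_1^\rho$. If $V$ is uniform on $[0,1]$, the ratio $\E(\e^{\rho\lambda V})/\E(\e^{\lambda V})^\rho$ is continuous in $\lambda\geq0$, equals $1$ at $0$, and tends to infinity. So we can take for $U$ a multiple of $\e^{\lambda V}$ for some $\lambda>0$. Then $T$ is non-lattice, $T_1$ is bounded, and \eqref{E:K} holds by \eqref{E:choice} and strict convexity. Hence \eqref{E:tail} holds. For the $j$-th sequence, $D_q\leq h_j\sup_iiq^{i-1}$, so \eqref{E:choice} also gives $\E(\varphi(D_q))<\infty$.

There is $\eta\in(0,1)$ with $T_2\geq\eta$ a.s. The functional equation then gives, by induction, $|L(z)|\leq\gamma^{2^i}$ for $|z|\geq\eta^{-i}$. Thus the characteristic function of $W$ decays faster than any power, and $W$ has a density $a\in\mathcal C^\infty(\R)$ whose derivatives all vanish at infinity. We have $a=\sum_{j\geq0}\pi_ja_j$, where $a_0$ is the density of $U(W_1+W_2)$ and, for $j\geq1$, $a_j$ is that of $\sum_{i\leq N_j}W_i/i$. For $j\geq1$ and $l\geq0$, we have $\sup|a_j^{(l)}|\leq\sup|a^{(l)}|$, so the series can be differentiated termwise.

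Suppose, for a contradiction, that $a^{(n)}(r)=O(r^{-p})$. Integrating from infinity, we get $\|a\|<\infty$, where
$$\|f\|\coloneqq\max_{0\leq l\leq n}\ \sup_{r>0}\ r^{\rho+l+1}|f^{(l)}(r)|.$$
If $f_1,f_2$ are probability densities carried by $\R_+$ and smooth on $\R$, then
$$\|f_1*f_2\|\leq C(\|f_1\|+\|f_2\|),$$
with $C$ depending only on $n$ and $\rho$. Indeed, let $\zeta:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1/3]$ and to $1$ on $[2/3,\infty)$. To bound the derivatives at $r$, split $f_1$ into $f_1\zeta(\cdot/r)$ and $f_1(1-\zeta(\cdot/r))$. In the first convolution, let the derivatives act on $f_1\zeta(\cdot/r)$. In the second, let them act on $f_2$, which is then evaluated only on $[r/3,r]$.

The density of $xW$ has norm $x^\rho\|a\|$. We deduce that $\|a_i\|\leq C^{N_i}$ for all $i\geq0$ and some $C\geq1$. Also $\sum_{i>j}\pi_i\leq h_j^{-p}$ by \eqref{E:choice}. So for fixed $x\in\R$ and all large $j$,
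\begin{equation}\label{E:peak}
h_j^p\,|a^{(n)}(h_j+x)|\geq N_{j-1}!\,|a_j^{(n)}(h_j+x)|-2C^{N_{j-1}}-\sup|a^{(n)}|.
\end{equation}

By the von Bahr--Esseen inequality, $M_j=\sum_{i=2}^{N_j}(W_i-1)/i$ converges in $L^{s\wedge2}$ to some $M$. Hence
$$a_j^{(n)}(h_j+x)=\E\big(a^{(n)}(x+1-M_j)\big)\longrightarrow f^{(n)}(x),\qquad\text{where }f(x)=\E\big(a(x+1-M)\big).$$
As $f$ is a probability density, there is an $x$ with $f^{(n)}(x)\neq0$. For this $x$, the right-hand side of \eqref{E:peak} tends to infinity, which is a contradiction.
\end{proof}

\section{The density of the intrinsic area}\label{sec:area}

The area solves many equations of the form \eqref{E:smooth}, and it is enough to check \eqref{E:D} for one of them. When cells divide at a finite rate, we stop the ancestor at its first division, which leaves two weights. Otherwise, we follow the larger piece at each division, and show that the resulting weights decrease subexponentially.

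\subsection{Moments along the ancestor cell}

Let $T$ be the weights of $\xi$, and let $Z_*=\sup_tZ(t)$. Note that $1\vee T_1\leq Z_*$.

\begin{lemma}\label{L:moments}
Assume that $\kappa(\omega_\pm)=0$. Then \eqref{E:K} holds, $\E(Z_*^\rho)<\infty$, and $\E\big(Z_*^\rho(S/Z_*)^b\big)<\infty$ for every $b>\rho$. If furthermore \eqref{E:Cramer} holds and $\xi$ is non-lattice, then \eqref{E:tailA} holds.
\end{lemma}

\begin{proof}
Choose $y$ with $\P(\inf_{t\leq1}\xi(t)\geq-y)\geq1/2$. The strong Markov property gives $\P(\sup_{t\leq1}\xi(t)>x+y)\leq2\P(\xi(1)\geq x)$, so $\sup_{t\leq1}Z(t)^\rho$ is integrable. Since $\Psi(\omega_+)<0$,
$$\E(Z_*^\rho)\leq\sum_{i\geq0}\e^{i\Psi(\omega_+)}\,\E\Big(\sup_{t\leq1}Z(t)^\rho\Big)<\infty.$$

We compare $S$ with $Z_*$ through a good-$\lambda$ inequality in the manner of \cite{Bur}:
\begin{equation}\label{E:good}
\P\big(S>(3j+1)h,\ Z_*\leq h\big)\leq2^{-j}\,\P(S>h),\qquad h>0,\ j=0,1,\ldots
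\end{equation}
Let $\sigma_j$ be the first passage time of $S(t)=\sum_{t'\leq t}J(t')$ above $(3j+1)h$, and let $B_j=\{\sigma_j<\infty,\ \sup_{t\leq\sigma_j}Z(t)\leq h\}$. On $B_j$ we have $S(\sigma_j)\leq(3j+2)h$, because $J(t)\leq Z(t-)$. Given the past at time $\sigma_j$, the variable $S-S(\sigma_j)$ has mean $Z(\sigma_j)m(1)\leq h$. For $B_{j+1}$ to occur, it must exceed $2h$. Hence $\P(B_{j+1})\leq\P(B_j)/2$, and \eqref{E:good} follows since $B_0\subset\{S>h\}$.

In particular, $\P(S>(3j+1)h)\leq\P(Z_*>h)+2^{-j}\P(S>h)$. Integrating against $\rho h^{\rho-1}\dd h$ on $(0,x)$ gives
$$\big((3j+1)^{-\rho}-2^{-j}\big)\,\E\big((S\wedge x)^\rho\big)\leq\E(Z_*^\rho).$$
Taking $j$ large and letting $x\to\infty$, we get $\E(S^\rho)<\infty$. Together with \eqref{E:m}, this proves \eqref{E:K}. Next, \eqref{E:good} implies
$$\E\big((S/h)^b\ind{Z_*\leq h}\big)\leq\E\big((S/h)^b\ind{S\leq h}\big)+\sum_{j\geq0}(3j+4)^b2^{-j}\,\P(S>h)\leq C\,\E\big((1\wedge (S/h))^b\big).$$
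Integrating against $h^{\rho-1}\dd h$ on $(0,\infty)$ yields $\E(S^bZ_*^{\rho-b})\leq C\,\E(S^\rho)$.

Under \eqref{E:Cramer}, formula \eqref{E:m} shows that $m$ has a finite left derivative at $\rho$, so $\E(\sum_iT_i^\rho\log^+T_i)<\infty$. If $T$ were lattice, the compensation formula would provide $h>0$ and $y<0$ such that $\xi(t)+\log(1-\e^y)\in h\mathbb Z$ for almost every $t$, a.s. By right-continuity this would hold for all $t\geq0$, including $t=0$, and $\xi$ would be lattice. The criterion for \eqref{E:tail} thus applies to $W=\A$.
\end{proof}

From now on $W=\A$. The functions $L$ and $F_j$ and the number $\gamma$ depend only on its law, and not on the equation that we use.

\subsection{Following the locally largest cell}

For every finite stopping time $\tau$, the strong Markov property gives
\begin{equation}\label{E:stop}
L(z)=\E\Big(L(zZ(\tau))\prod_{t\leq\tau}L(zJ(t))\Big).
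\end{equation}
Let $\tilde\xi$ be the L\'evy process obtained from $\xi$ by replacing each jump $y<-\log2$ with $\log(1-\e^y)$. It describes the locally largest cell of \cite{BCKmaps}, and has no jump below $-\log2$. The next lemma is an instance of the invariance under switching of cells studied by Shi \cite{Shi}. We include the short proof.

\begin{lemma}\label{L:switch}
The process $\tilde\xi$ has cumulant $\kappa$, and $\A$ solves \eqref{E:smooth} for the weights of $\tilde\xi$.
\end{lemma}

\begin{proof}
The modification concerns a finite part of $\Lambda$, and only exchanges the terms $\e^{\lambda y}$ and $(1-\e^y)^\lambda$ in $\kappa(\lambda)$. For the second claim, we may assume that jumps below $-\log2$ do occur, at times $\tau_1<\tau_2<\cdots$. Define $\tilde Z$ and $\tilde J$ from $\tilde\xi$. They coincide with $Z$ and $J$ before $\tau_1$, while $\tilde Z(\tau_1)=J(\tau_1)$ and $\tilde J(\tau_1)=Z(\tau_1)$. So \eqref{E:stop} holds for $(\tilde Z,\tilde J)$ at time $\tau_1$, and by iteration at every $\tau_i$. The Laplace exponent of $\tilde\xi$ is negative at $\omega_-$, so $\tilde Z(t)\to0$ a.s. Letting $i\to\infty$, we get $L(z)=\E(\prod_tL(z\tilde J(t)))$.
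\end{proof}

\begin{lemma}\label{L:neg}
Assume that $\kappa(\omega_\pm)=0$ and that $\xi$ has no jump below $-\log2$. For $b,\delta>0$, set $\psi_b=\Psi(-2b\omega_-)$ and $\lambda_\delta=\Lambda((-\infty,-\delta))$. Then $0<\psi_b<\infty$, and if $\psi_b<\lambda_\delta$,
$$\E(T_j^{-b})\leq C\,j\,(1-\psi_b/\lambda_\delta)^{-j/2},\qquad j\geq1,$$
where $C$ does not depend on $j$.
\end{lemma}

\begin{proof}
The number $\psi_b$ is finite because the jumps are bounded from below, and positive by convexity. Let $\sigma_1<\sigma_2<\cdots$ be the times of the jumps below $-\delta$. Then $J(\sigma_i)\geq(1-\e^{-\delta})^{\omega_-}Z(\sigma_i)$, so $T_j^{-b}\leq C\sum_{i\leq j}Z(\sigma_i)^{-b}$. The process $Z(t)^{-2b}\e^{-t\psi_b}$ is a positive martingale. Optional stopping and the Cauchy--Schwarz inequality give
$$\E\big(Z(\sigma_1)^{-b}\big)\leq\E\big(\e^{\psi_b\sigma_1}\big)^{1/2}=(1-\psi_b/\lambda_\delta)^{-1/2}.$$
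Since $\E(Z(\sigma_i)^{-b})=\E(Z(\sigma_1)^{-b})^i$, the claim follows.
\end{proof}

A first consequence is that for some $\varepsilon>0$,
\begin{equation}\label{E:decay}
|L(z)|\leq C|z|^{-\varepsilon},\qquad z\in\HH.
\end{equation}
Indeed, we may use the weights of $\tilde\xi$. Choose $\delta$ with $\lambda_\delta>0$, and then $b$ so small that $\psi_b<\lambda_\delta$. By \eqref{E:gamma} and Lemma \ref{L:neg},
$$|L(z)|\leq\gamma^j+\P(T_j<1/|z|)\leq\gamma^j+C^j|z|^{-b}.$$
For $|z|>1$, it suffices to take $j=\lceil\varepsilon'\log|z|\rceil$ with $\varepsilon'>0$ small. In particular, $\P(\A=0)=0$.

\subsection{Asymptotic behavior of the density and its derivatives}

\begin{proof}[Proof of Theorem \ref{T:area}]
We know that \eqref{E:tailA} holds and that $\A>0$ a.s. By Theorem \ref{T:general}, it remains to find weights for which $\A$ solves \eqref{E:smooth}, and which satisfy \eqref{E:K}, and \eqref{E:D} for every $n$.

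Suppose first that $\Lambda((-\infty,0))<\infty$, and let $\tau$ be the time of the first negative jump. By \eqref{E:stop}, we may use the two weights $Z(\tau)$ and $J(\tau)$. For $b\in\{1,\rho\}$, the strong Markov property gives $m(b)=\E(J(\tau)^b)+\E(Z(\tau)^b)m(b)$, that is, $\E(J(\tau)^b+Z(\tau)^b)=1$. The two weights are positive and are not both equal to $1$ a.s., so \eqref{E:K} follows by strict convexity. Since $D_q\leq2$, condition \eqref{E:D} holds for every $n$.

Suppose now that $\Lambda((-\infty,0))=\infty$. By Lemmas \ref{L:moments} and \ref{L:switch}, we may use the weights of $\tilde\xi$, and we drop the tildes. Fix $q\in(0,1)$, and set $G=\sup_jq^{j-1}/T_j$, so that $D_q\leq SG$. Since $\lambda_\delta\to\infty$ as $\delta\to0$, Lemma \ref{L:neg} with $\delta$ small enough shows that for every $b>0$,
$$\E(G^b)\leq\sum_{j\geq1}q^{(j-1)b}\,\E(T_j^{-b})<\infty.$$
On $\{Z_*>h\}$, keep only the weights produced after the first passage of $Z$ above $h$. This can only increase $G$, so the strong Markov property gives
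$$\E\big((hG)^b\ind{Z_*>h}\big)\leq\E(G^b)\,\P(Z_*>h).$$
Integrating against $h^{\rho-1}\dd h$, we get $\E(Z_*^\rho(Z_*G)^b)\leq C\,\E(Z_*^\rho)<\infty$. Finally, for every $p>\rho$,
$$\E\big((1+T_1^\rho)D_q^p\big)\leq2\,\E\big(Z_*^\rho(SG)^p\big)\leq\E\big(Z_*^\rho(S/Z_*)^{2p}\big)+\E\big(Z_*^\rho(Z_*G)^{2p}\big),$$
which is finite by Lemma \ref{L:moments}.
\end{proof}

\subsection{Infinite series of areas}

\begin{proof}[Proof of Theorem \ref{T:series}]
Set $g_i=x_i^{\omega_-}$, so that $\A_\x=W_g$ and $\sum_ig_i^\rho=\sum_ix_i^{\omega_+}<\infty$. Constants may now depend on $g$. Fix $n$, and take $k$ and $s$ as in Section \ref{sec:general}. We have just checked \eqref{E:D} at all orders. So by Proposition \ref{P:key}, \eqref{E:B} holds for $j<k$, and $|F_k(z)|\leq C|z|^\rho$ on $\HH$.

We use \eqref{E:expand} and \eqref{E:Q} with $j=k$, and recall that $N+Y\leq|z|\sum_ig_i$. For $|z|\leq1$, this gives $|Q_k^g(z)|\leq C|z|^\beta$, where $\beta=k\wedge(s+1)>\rho$.

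We claim that $Q_k^g$ is bounded on $\{|z|\geq1\}$. If $g$ has finitely many non-zero terms, this is clear, because $N+Y$ is at most their number. Otherwise, take $\varepsilon$ as in \eqref{E:decay}, and fix an integer $M\geq k/\varepsilon$ and $M+k$ indices $i$ with $g_i>0$. Each product in \eqref{E:Q} contains at least $M$ of these indices, and so is at most $C|z|^{-k}$. This proves the claim.

The first term in \eqref{E:expand} is bounded in modulus by $C|z|^\rho\sum_ig_i^\rho$. Altogether, $|F_k^g(z)|\leq C|z|^\rho$ on $\HH$. Now fix $z$, replace it with $z/r$ in \eqref{E:expand}, and let $r\to\infty$. We have $r^\rho Q_k^g(z/r)\to0$, and each product $\prod_{i'\neq i}L(zg_{i'}/r)$ tends to $1$. By \eqref{E:abel} and dominated convergence,
$$\lim_{r\to\infty}r^\rho F_k^g(z/r)=\Big(c\sum_ig_i^\rho\Big)\rho\,\Gamma(k-\rho)z^\rho.$$
Lemma \ref{L:inv} applies to $\A_\x$ with $c'=c\sum_ix_i^{\omega_+}$, and comparison with \eqref{E:local} ends the proof.
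\end{proof}

\begin{thebibliography}{99}

\bibitem{Ath} K.~B. Athreya. On the absolute continuity of the limit random variable in the supercritical Galton--Watson branching process. \emph{Proc. Amer. Math. Soc.} 30 (1971).

\bibitem{BBCK} J.~Bertoin, T.~Budd, N.~Curien and I.~Kortchemski. Martingales in self-similar growth-fragmentations and their connections with random planar maps. \emph{Probab. Theory Related Fields} 172 (2018).

\bibitem{BCKmaps} J.~Bertoin, N.~Curien and I.~Kortchemski. Random planar maps and growth-fragmentations. \emph{Ann. Probab.} 46 (2018).

\bibitem{BCK} J.~Bertoin, N.~Curien and I.~Kortchemski. On conditioning a self-similar growth-fragmentation by its intrinsic area. arXiv:1908.07830 (2019).

\bibitem{BG} J.~D. Biggins and D.~R. Grey. Continuity of limit random variables in the branching random walk. \emph{J. Appl. Probab.} 16 (1979).

\bibitem{Bur} D.~L. Burkholder. Distribution function inequalities for martingales. \emph{Ann. Probab.} 1 (1973).

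\bibitem{DM} E.~Damek and S.~Mentemeier. Absolute continuity of complex martingales and of solutions to complex smoothing equations. \emph{Electron. Commun. Probab.} 23 (2018).

\bibitem{Goldie} C.~M. Goldie. Implicit renewal theory and tails of solutions of random equations. \emph{Ann. Appl. Probab.} 1 (1991).

\bibitem{Gui} Y.~Guivarc'h. Sur une extension de la notion de loi semi-stable. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 26 (1990).

\bibitem{Iks} A.~M. Iksanov. Elementary fixed points of the BRW smoothing transforms with infinite number of summands. \emph{Stochastic Process. Appl.} 114 (2004).

\bibitem{JOC} P.~R. Jelenkovi\'c and M.~Olvera-Cravioto. Implicit renewal theory and power tails on trees. \emph{Adv. in Appl. Probab.} 44 (2012).

\bibitem{Leckey} K.~Leckey. On densities for solutions to stochastic fixed point equations. \emph{Random Structures Algorithms} 54 (2019).

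\bibitem{Liu1} Q.~Liu. On generalized multiplicative cascades. \emph{Stochastic Process. Appl.} 86 (2000).

\bibitem{Liu2} Q.~Liu. Asymptotic properties and absolute continuity of laws stable by random weighted mean. \emph{Stochastic Process. Appl.} 95 (2001).

\bibitem{Shi} Q.~Shi. Growth-fragmentation processes and bifurcators. \emph{Electron. J. Probab.} 22 (2017).

\end{thebibliography}

\end{document}
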